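\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\dD}{d_{\mathcal D}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Exact Rates and Edgeworth Expansions for Nonlinear Functionals of Random Eigenfunctions on $\Sd$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
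\maketitle

\begin{abstract}
We find the exact rate of Gaussian approximation, in the Total Variation, Wasserstein and Kolmogorov distances, for the integral of any Hermite polynomial of a high energy random eigenfunction on $\Sd$, $d\ge2$. More generally, for measurable transforms with finite moments we prove an Edgeworth expansion of arbitrary order, apart from one logarithmic case, whose exact rate is obtained separately. No regularity is required, except for a mild condition for Total Variation on $\mathbb S^2$, which indicator functions satisfy. For the excursion volume at a level $z\ne0,\pm\sqrt{5/3}$ the three distances are asymptotic to explicit multiples of $\ell^{-(d-1)/2}$. For the Defect they are $O(\ell^{-(d-1)})$, where only a logarithmic Wasserstein bound was known. The proofs combine a cluster expansion for cumulants with an estimate of Cram\'er type for the characteristic function.
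\begin{itemize}
\item \textbf{Keywords and Phrases:} Spherical Harmonics, Optimal Rates, Edgeworth Expansion, Cumulants, Excursion Volume, Defect
\item \textbf{AMS Classification:} 60G60; 60F05, 42C10, 60H07
\end{itemize}
\end{abstract}

\section{Introduction}

Gaussian eigenfunctions on the sphere are a basic instance of Berry's random waves \cite{Berry}, and the fluctuations of their geometric functionals at high energy have been studied extensively. Central Limit Theorems on $\mathbb S^2$ for integrals of nonlinear transforms are due to Marinucci and Wigman \cite{MW}. Marinucci and Rossi \cite{MR} used the Stein--Malliavin method \cite{NP} to obtain rates of convergence on $\Sd$ for polynomial transforms. They also proved the Wasserstein bound $O(\ell^{-1/2})$, $\ell$ being the degree, for square integrable transforms of Hermite rank two, such as the excursion volume at a nonzero level.

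Later Rossi \cite{Rossi} improved the rate for the third Hermite polynomial and proved the Wasserstein bound $O((\log\ell)^{-1/4})$ for the Defect, the difference between the volumes of the positive and negative regions. Grotto, Maini and Todino \cite{GMT} completed the variance asymptotics; see also \cite{Grotto} for the Euclidean model. Caramellino, Giorgio and Rossi \cite{CGR} obtained the Total Variation bound $O(\ell^{-1/2+\varepsilon})$ for smooth transforms of rank two. They left open the cases of higher rank and of indicator functions, and noted that optimal rates are generally unknown.

On the abstract side, the Total Variation rate in a fixed Wiener chaos is given by the third and fourth cumulants \cite{NPopt}, and Edgeworth expansions are now available on finite sums of chaoses \cite{MPS,Man}. These results do not cover geometric functionals, whose chaos expansions are infinite and converge slowly. In this paper we determine the exact rates for Hermite transforms, and show that a complete expansion holds for nonsmooth transforms as well.

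\subsection{Main results}

Throughout, $d\ge2$ is fixed and, as in \cite{MR}, $\ell\to\infty$ along even integers. We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ if $a\ll b\ll a$. The symbol $O(\ell^{-\infty})$ means $O(\ell^{-A})$ for every $A$. We denote by $dx$ the uniform \emph{probability} measure on $\Sd$, by $Z$ a standard Gaussian variable, by $\varphi$ its density and by $H_q$ the Hermite polynomials. Norms $\|\cdot\|_p$ refer to Gaussian measure, and $\kappa_k$ is the $k$-th cumulant.

Let $n\sim2\ell^{d-1}/(d-1)!$ be the dimension of the space $\cH$ of real spherical harmonics of degree $\ell$. The random eigenfunction $T=T_\ell$ is the centred Gaussian field with covariance $G(x,y)=G_\ell(x\cdot y)$, where $G_\ell$ is the Gegenbauer polynomial normalized by $G_\ell(1)=1$. For a measurable $M:\R\to\R$ with $\|M\|_2<\infty$, not almost everywhere affine, set
\[
J_q=\E[M(Z)H_q(Z)],\qquad S_\ell(M)=\int_{\Sd}M(T(x))\,dx,\qquad F=F_\ell(M)=\frac{S_\ell(M)-J_0}{\sigma},
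\]
where $\sigma^2=\Var S_\ell(M)$. For $\mathcal D=K,TV,W$, the distance $\dD(F,Z)$ is the supremum of $|\E h(F)-\E h(Z)|$ over indicators of half-lines, indicators of Borel sets and $1$-Lipschitz functions respectively.

Our first result is the sharp form of \cite[Theorem 1.2]{MR}.

\begin{theorem}\label{hermite}
For all $d,q\ge2$ and $\mathcal D=K,TV,W$,
\[
\dD(F_\ell(H_q),Z)\asymp
\begin{cases}
\ell^{-(d-1)/2}& q=2,\\
\ell^{-(d-1)}& q\text{ odd},\\
(\log\ell)^{-3/2}& q=4,\ d=2,\\
\ell^{-3/2}\log\ell& q=4,\ d=3,\\
\ell^{-d/2}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}
For $q\ge5$ the bound in \cite{MR} is $\ell^{-(d-1)/4}$, up to a logarithm. For $q=4$ it is $(\log\ell)^{-1}$ if $d=2$ and $\ell^{-(d-3)/4}$ if $d\ge3$. For $q=3$ the bound in \cite{Rossi} is $\ell^{-(d-1)/2}$. Thus every rate with $q\ge3$ is improved. The Total Variation part of Theorem \ref{hermite} can also be deduced from \S3 and \cite{NPopt}; the main work of this paper concerns general $M$.
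\end{remark}

For Total Variation, and only there, we shall use the condition
\begin{equation}\tag{R}
d\ge3,\qquad\text{or}\qquad\sum_q q^\beta J_q^2/q!<\infty\ \text{ for some }\beta>0.
\end{equation}
Put $c_K=1/(6\sqrt{2\pi})$, $c_W=4e^{-1/2}c_K$ and $c_{TV}=(1+4e^{-3/2})c_K$.

\begin{theorem}\label{rates}
Assume $\|M\|_p<\infty$ for all $p<\infty$. Let $\mathcal D=K$ or $W$, or let $\mathcal D=TV$ and assume {\rm(R)}.
\begin{itemize}
\item[(a)] If $J_2\ne0$, then
\[
\dD(F,Z)=c_{\mathcal D}\,\frac{|4J_2+3J_4|}{|J_2|\sqrt{2n}}+O(\ell^{-d/2}).
\]
\item[(b)] If $J_2=0\ne J_4$, then $\dD(F,Z)\asymp(\log\ell)^{-3/2}$ for $d=2$, and $\dD(F,Z)\asymp\ell^{-3/2}\log\ell$ for $d=3$.
\item[(c)] In all other cases $\dD(F,Z)\ll\ell^{-d/2}$. If $M$ is odd, then $\dD(F,Z)\ll\ell^{-(d-1)}$.
\end{itemize}
\end{theorem}

By Theorem \ref{hermite}, both bounds in (c) are attained. For excursion sets we obtain the following; the case $z=0$ is the standardized Defect.

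\begin{cor}\label{excursion}
Let $M=\ind_{(z,\infty)}$. For all $d\ge2$ and $\mathcal D=K,TV,W$,
\[
\dD(F,Z)=c_{\mathcal D}\frac{|3z^2-5|}{\sqrt{2n}}+O(\ell^{-d/2})\quad\text{if }z\ne0,\qquad\dD(F,Z)\ll\ell^{-(d-1)}\quad\text{if }z=0.
\]
\end{cor}

We call $d=2$, $J_2=0\ne J_4$ the \emph{logarithmic case}. Outside it, all the above rates come from one expansion. Let $\gamma_K$ be the signed measure with density
\[
\varphi(t)\Big(1+\sum_{j=3}^K\frac{\E H_j(F)}{j!}H_j(t)\Big),
\]
and define $\dD(F,\gamma_K)$ by means of the same test functions as before.

\begin{theorem}\label{edgeworth}
Under the assumptions of Theorem \ref{rates}, and outside the logarithmic case, for every $A>0$ and all sufficiently large $K$ we have
\[
\dD(F,\gamma_K)\ll\ell^{-A},\qquad \dD(F,Z)+\ell^{-A}\asymp\max_{3\le k\le K}|\kappa_k(F)|+\ell^{-A}.
\]
\end{theorem}

Finally we consider the original hypotheses of \cite[Theorem 1.7]{MR}. The next result gives the best possible exponent under them. It also shows that for $d\ge4$ square integrability is not enough in Theorem \ref{rates}(a).

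\begin{theorem}\label{L2}
If $\|M\|_2<\infty$ and $J_2\ne0$, then for $\mathcal D=K,TV,W$ we have $\dD(F,Z)\ll\ell^{-1/2}$ if $d=2$, and $\dD(F,Z)\ll\ell^{-1}$ if $d\ge3$. There is such an $M$ with $\dD(F,Z)\gg\ell^{-1}(\log\ell)^{-d-4}$.
\end{theorem}

\begin{remark}
We do not know whether (R) can be removed for Total Variation on $\mathbb S^2$. Nor do we claim that the bounds in Theorem \ref{rates}(c) are attained by every $M$. In particular the exact rate for the Defect is left open.
\end{remark}

After some background (\S2) and estimates for Gegenbauer polynomials (\S3), we bound cumulants of all orders in \S4. This uses the expansion of moments of weakly correlated Gaussian vectors \cite{Taqqu,Arcones}, organized as a cluster expansion \cite{MM}. The clusters are defined by angles between subspaces of $\cH$ rather than by distances, and no derivative of $M$ is needed. In \S5 we estimate the characteristic function. The theorems are proved in \S\S6--7.

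\section{Background}

\subsection{Gaussian analysis}

The following facts on functions of a standard Gaussian vector $T$ are standard \cite{Janson,NP}, and the constants do not depend on the dimension. Let $\Pi_q$ be the projection on the $q$-th chaos, $D$ the gradient, $\delta$ its adjoint, $L=-\delta D$ and $U_\tau=e^{\tau L}$. Let $1<p,p'<\infty$. By hypercontractivity, for fixed $m$,
\begin{equation}\label{hyper}
\|\Pi_{\le m}Y\|_{p'}\ll\|Y\|_p .
\end{equation}
For $f:\R\to\R$ and fixed $j,k$ and $t>0$, Mehler's formula and the analyticity of the semigroup give
\begin{equation}\label{mehler}
\|(U_\tau f)^{(j)}\|_p\ll(e^{2\tau}-1)^{-j/2}\|f\|_p,\qquad\|(U_t(1-U_\tau)^kf)^{(j)}\|_p\ll\tau^k\|f\|_p .
\end{equation}
Integrating $f'$ and using the Cauchy--Schwarz inequality, we also have
\begin{equation}\label{sup}
\big\|\sup_{|y|\le1}|f(Z+y)|\big\|_p\ll\|f\|_{2p}+\|f'\|_{2p}.
\end{equation}
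Write $P_V$ for the orthogonal projection on a subspace $V$. If $\|P_VP_{V'}\|\le\rho$ and $Y,Y'$ are functions of $P_VT$, $P_{V'}T$ respectively, then
\begin{equation}\label{nelson}
|\E[Y'\,\Pi_{>m}Y]|\le\rho^m\|Y\|_2\|Y'\|_2,\qquad\E|YY'|\le\|Y\|_{1+\rho}\|Y'\|_{1+\rho},
\end{equation}
the second bound being Nelson's inequality.

If $h$ is $1$-Lipschitz, or continuous with $|h|\le1$, Stein's equation $g'(t)-tg(t)=h(t)-\E h(Z)$ has a $C^1$ solution $g=\cS h$ with $|g|+|g'|\le C$. For centred $Y\in\mathbb D^{1,2}$ and $\Gamma_Y=\ip{DY}{-DL^{-1}Y}$,
\begin{equation}\label{stein}
\E h(Y)-\E h(Z)=\E[(\cS h)'(Y)(1-\Gamma_Y)],\qquad\text{so}\qquad\dD(Y,Z)\ll\E|1-\Gamma_Y|.
\end{equation}

\subsection{Random eigenfunctions and invariant tensors}

Put $N=\ell n\asymp\ell^d$, so that $n\le N\le n^2$. By the addition formula, $T(x)=\ip T{e_x}$, where $T$ is a standard Gaussian vector in $\cH$ and the $e_x$ are unit vectors with $\ip{e_x}{e_y}=G(x,y)$. We write $v(x)=\ip v{e_x}$ for every $v\in\cH$. In this normalization Sogge's $L^6$ estimate \cite{Sogge} reads
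\begin{equation}\label{sogge}
\int v(x)^6\,dx\ll N^{-1}|v|^6 .
\end{equation}
The group $SO(d+1)$ acts irreducibly on $\cH$. Hence, by Schur's lemma, if $f$ is an invariant tensor and a unit vector $v$ is inserted in any one of its slots, then
\begin{equation}\label{schur}
\|f\otimes_1v\|=n^{-1/2}\|f\|,
\end{equation}
tensors being given the Hilbert--Schmidt norm. For the third chaos this identity is the key lemma of \cite{Rossi}. The kernel of $S_\ell(H_q)$ is the invariant tensor $g_q=\int e_x^{\otimes q}dx$, and $\|g_q\|^2=m_q:=\int G(x,y)^q\,dy$.

We have $m_1=0$ and $m_2=1/n$. For each $q\ge3$, by \cite{MW,MR,GMT},
\begin{equation}\label{moments}
m_q\asymp N^{-1},\qquad\text{except that }m_4\asymp N^{-1}\log\ell\text{ if }d=2 .
\end{equation}
Let $\vartheta(x,y)$ be the distance from $x$ to $\{y,-y\}$. The classical decay estimate and the Mehler--Heine formula \cite[Theorems 7.32.2, 8.1.1]{Szego}, with Taylor's formula near $\vartheta=0$, give for large $\ell$
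\begin{equation}\label{decay}
|G|\le(1+c\ell^2\vartheta^2)^{-(d-1)/4},\qquad\text{whence}\qquad\int|G|^q\,dy\ll N^{-1}q^{-d/2}\ \text{ uniformly in }q\ge5 .
\end{equation}

Since $S_\ell(H_1)=0$, we may assume $J_0=J_1=0$. Set $\Lambda=n$ if $J_2\ne0$ and $\Lambda=N$ otherwise. If $\Lambda=n$, we call every $q\ge2$ \emph{admissible}; if $\Lambda=N$, every $q\ge3$ with $(q,d)\ne(4,2)$. Then $\Lambda m_q\le C$ uniformly over admissible $q$. As $\sigma^2=\sum_qJ_q^2m_q/q!$, we have $\sigma^2\asymp1/\Lambda$ outside the logarithmic case. In all cases \eqref{decay} gives
\begin{equation}\label{sobolev}
\|DF\|_2\ll1,\qquad\|F-U_\tau F\|_2\ll\tau^{1/2},\qquad\text{and under (R)}\quad\|D(F-U_\tau F)\|_2\ll\tau^{\beta/2}
\end{equation}
for some $\beta\in(0,\frac12]$. This gain of regularity through integration is studied by Maini \cite{Maini}.

\section{On some integrals of Gegenbauer polynomials}

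Let $\cG_r$ be the nonnegative operator on $L^2(\Sd)$ with kernel $G^r$. On harmonics of degree $j$, which form a space of dimension $n_j\asymp(1+j)^{d-1}$, it has the eigenvalue $\lambda_r(j)=\int G_\ell^rG_j$. Note that $\tr\cG_r=1$ and $\tr\cG_r\cG_s=m_{r+s}$. Since $\cG_0$ and $n\cG_1$ are the projections on the constants and on $\cH$,
\begin{equation}\label{exact}
\tr\cG_0\cG_s\cG_t=m_sm_t,\qquad\tr\cG_1\cG_s\cG_t=m_{s+1}m_{t+1},\qquad\tr\cG_1^2\cG_r^2=m_{r+1}^2/n .
\end{equation}
By Dougall's linearization formula \cite[Theorem 6.8.2]{AAR} and Stirling's formula, if $j_1+j_2+j_3=2g$ is even and all $j_i\le g$, then
\begin{equation}\label{dougall}
\int G_{j_1}G_{j_2}G_{j_3}\asymp(1+g)^{\frac{d-3}2}\prod_{i=1}^3\frac{(1+g-j_i)^{\frac{d-3}2}}{(1+j_i)^{d-2}},
\end{equation}
and otherwise the integral vanishes. In particular $\lambda_2(j)=0$ unless $j\le2\ell$ is even, in which case
\begin{equation}\label{lambda2}
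\lambda_2(j)\asymp\frac1{n(1+j)}\Big(\frac{2\ell+1-j}\ell\Big)^{\frac{d-3}2}.
\end{equation}

\begin{lemma}\label{min}
If $d=2$, then $\min(\lambda_2(j),\lambda_3(j))\ll N^{-1}$ uniformly in $j$.
\end{lemma}

\begin{proof}
For $\ell/2\le j\le3\ell/2$ or $j>2\ell$, use \eqref{lambda2}. In general $\lambda_3(j)=\sum_i\pi_i\lambda_2(i)$, where the $\pi_i=n_i\int G_\ell G_jG_i$ are probability weights on $|\ell-j|\le i\le\ell+j$. This settles $j\le\ell/2$. For $3\ell/2\le j\le2\ell$, \eqref{dougall} gives
\[
\lambda_3(j)\ll\ell^{-2}\sum_{i=j-\ell}^{2\ell}(1+i+\ell-j)^{-1/2}(1+2\ell-i)^{-1/2}\ll\ell^{-2}.\qedhere
\]
\end{proof}

\begin{prop}\label{contr}
Uniformly over admissible $p,q$ and $1\le r\le\min(p,q)$, excluding $p=q=r$, we have $\Lambda\|g_p\otimes_rg_q\|\ll n^{-1/2}$.
\end{prop}

\begin{proof}
Expanding the norm,
\begin{equation}\label{trace}
\|g_p\otimes_rg_q\|^2=\tr\cG_r^2\cG_{p-r}\cG_{q-r}.
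\end{equation}
If $r=p<q$, this is $m_p^2m_{q-p}\le m_p^2/n$. If $r<p,q$, then by Cauchy--Schwarz it suffices to prove $\tr\cG_r^2\cG_s^2\ll\Lambda^{-2}n^{-1}$ whenever $r\ge s\ge1$ and $r+s$ is admissible. For $s=1$ use \eqref{exact}. For $s\ge2$,
\[
\tr\cG_r^2\cG_s^2\le\Big(\int|G|^r\Big)^2m_{2s}.
\]
This is at most $n^{-3}$, which is enough if $\Lambda=n$. Let $\Lambda=N$. By \eqref{decay} the right side is $O(N^{-3}\log^3\ell)$ if $r\ge4$, or if $r=3$ and $d\ge3$. It is $O(\ell^{-5})$ if $r=s=3$ and $d=2$. Two cases remain. If $(r,s,d)=(3,2,2)$, Lemma \ref{min} bounds the trace by $CN^{-2}(m_4+m_6)$. If $r=s=2$ and $d\ge3$, \eqref{lambda2} bounds it by $Cn^{-4}\sum_{j\le2\ell}(1+j)^{d-5}\ll n^{-4}\ell^{d-3}\asymp N^{-2}n^{-1}$.
\end{proof}

\begin{prop}\label{triangle}
Let $\Lambda=N$ and let $r+s$, $s+t$, $r+t$ be admissible. Then $\tr\cG_r\cG_s\cG_t\ll N^{-2}$, except that $\tr\cG_2^3\asymp N^{-2}\log\ell$ for $d=3$.
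\end{prop}

\begin{proof}
By \eqref{exact} we may assume $2\le r\le s\le t$. Put $p_0=2d/(d-1)$. By \eqref{decay}, the norm of $G^r$ in $L^p(\Sd)$ is $O(N^{-1/p})$ if $rp>p_0$. Young's inequality, with $1/p_1+1/p_2+1/p_3=2$, therefore proves the claim when
\[
\min(1,r/p_0)+\min(1,s/p_0)+\min(1,t/p_0)>2 .
\]
This fails only for $(2,3,3)$ with $d=2$ and for $(2,2,2)$ with $d=3$. In the first case Lemma \ref{min} gives the bound $C(N^{-2}\tr\cG_2+N^{-1}m_6)$. In the second, use \eqref{lambda2}.
\end{proof}

\begin{lemma}\label{twopoint}
Fix $q$. If $v_1,\dots,v_q$ are unit vectors in the span of $e_x$ and $e_y$, then $|\ip{g_q}{v_1\otimes\dots\otimes v_q}|\ll m_q$.
\end{lemma}

\begin{proof}
As $e_{-y}=e_y$, we may assume that $x,y$ are at distance $\vartheta\in(0,\pi/2]$. By \eqref{decay}, and since $G\ge\frac12$ for $\ell\vartheta\le1$, each $v_i$ is a combination with bounded coefficients of $e_x$ and $(e_y-e_x)/\min(1,\ell\vartheta)$. Now $\ip{g_q}{e_y^{\otimes i}\otimes e_x^{\otimes(q-i)}}$ is the kernel of the nonnegative operator $\cG_i\cG_{q-i}$, so it is bounded by its diagonal value $m_q$. Hence, as $y$ moves on a great circle through $x$, the trigonometric polynomial $\ip{g_q}{(e_y-e_x)^{\otimes j}\otimes e_x^{\otimes(q-j)}}$ is bounded by $2^jm_q$. It has degree at most $q\ell$ and vanishes to order $j$ at $\vartheta=0$. By Bernstein's inequality it is $O(\min(1,\ell\vartheta)^jm_q)$.
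\end{proof}

\section{On the cumulants of $S_\ell(M)$}

We need a version for several fields. Let $T_1,T_2,T_3$ be independent copies of $T$. Call $f:\R^3\to\R$ \emph{admissible} if all its Gaussian moments are finite and its Hermite expansion contains only admissible total degrees.

\begin{prop}\label{cumulants}
Let $f$ be admissible and $Y=\sqrt\Lambda\int f(T_1(x),T_2(x),T_3(x))\,dx$.
\begin{itemize}
\item[(i)] There are $c_0,\ell_0>0$, depending only on $d$, such that $|\kappa_k(Y)|\le\ell^{-k/30}\|f\|_{2k}^k$ for $\ell\ge\ell_0$ and $3\le k\le\ell^{c_0}$.
\item[(ii)] For each fixed $k\ge4$, $|\kappa_k(Y)|\ll n^{-1}\|f\|_{2k}^k$.
\item[(iii)] If $f(\xi_1,\xi_2,\xi_3)=M(\xi_1)$, then
\[
\kappa_3(S_\ell(M))=\sum_{0\le r,s,t\le5}\frac{J_{r+s}J_{s+t}J_{r+t}}{r!\,s!\,t!}\tr\cG_r\cG_s\cG_t+O\Big(\frac1{N\Lambda}\Big).
\]
\end{itemize}
\end{prop}

\begin{proof}
Normalize $\|f\|_{2k}=1$ and let $0<\eta\le1/(18k^3)$. Constants $C$ depend only on $d$.

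\emph{Step 1: blocks.} Given $x_1,\dots,x_k$ and $B\subset\{1,\dots,k\}$, let $V_B$ be the span of the $e_{x_i}$, $i\in B$. Put
\[
\rho(B,B')=\|P_{V_B}P_{V_{B'}}\|,\qquad\nu_{BB'}=\ind(\rho(B,B')>\eta).
\]
The function $\rho$ increases with both sets. Call a partition \emph{separated} if $\nu_{BB'}=0$ for all distinct blocks. The common refinement of two separated partitions is separated, so there is a finest one. Let $\chi_B$ be the indicator that $B$ has no nontrivial separated partition. A separated partition is the finest one exactly when $\chi_B=1$ for all its blocks. Hence, summing over all partitions $\pi$,
\begin{equation}\label{unity}
1=\sum_\pi\prod_{B\in\pi}\chi_B\prod_{\{B,B'\}\subset\pi}(1-\nu_{BB'}).
\end{equation}
If $\chi_B=1$, then $B$ can be built from singletons by successively merging two sets with $\rho>\eta$.

\emph{Step 2: expansion.} Fix a separated $\pi$. Choose an orthonormal basis of each $V_B$ by the Gram--Schmidt procedure, which commutes with rotations. The product of the $f(T_1(x_i),T_2(x_i),T_3(x_i))$, $i\in B$, is a function $\phi_B$ of the at most $3k$ coordinates $\zeta_{B,i}$ of $T_1,T_2,T_3$ in this basis, and $\|\phi_B\|_2\le1$. The diagram formula reads
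\begin{equation}\label{diagram}
\E\prod_B\phi_B=\sum_{\mathbf r}\E_0\Big[\prod_{\{B,B'\}}\frac1{r_{BB'}!}\Big(\sum_{i,i'}\E[\zeta_{B,i}\zeta_{B',i'}]\,\partial_{B,i}\partial_{B',i'}\Big)^{r_{BB'}}\prod_B\phi_B\Big].
\end{equation}
Here $\mathbf r=(r_{BB'})$ runs over the loopless multigraphs on $\pi$, the blocks are independent under $\E_0$, and $\E_0\partial^\alpha\phi_B$ means $\E[\phi_BH_\alpha]$.

Let $|\mathbf r|$ be the number of edges and $q_B$ the degree of $B$. We have $|\E[\phi_BH_\alpha]|\le\sqrt{q_B!}$ for $|\alpha|=q_B$, and $q_B!\le k^{q_B}\prod_{B'}r_{BB'}!$. So the term $\mathbf r$ is $k^{|\mathbf r|}$ times a sum of at most $(3k)^{2|\mathbf r|}$ \emph{monomials}
\[
\prod_Bc_B\prod_{\text{edges}}\ip v{v'} .
\]
Here $c_B$ is a rotation invariant function of $(x_i)_{i\in B}$ with $|c_B|\le1$, and $v,v'$ are basis vectors of the two blocks joined by the edge. If $B=\{i\}$, then $v=e_{x_i}$, and $c_B$ is a constant which vanishes unless $q_B$ is admissible. In particular the term $\mathbf r$ is at most $(9k^3\eta)^{|\mathbf r|}$ in modulus. This justifies \eqref{diagram}, by approximating $f$ with polynomials.

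Call a pair of blocks \emph{heavy} if $r_{BB'}\ge6$ and \emph{light} otherwise. Insert \eqref{unity} and \eqref{diagram} in $\E Y^k$, and expand the product of the $1-\nu_{BB'}$ over light pairs as $\sum_E\prod_E(-\nu_{BB'})$, with $E$ a set of light pairs. Each term $(\pi,\mathbf r,E)$ factorizes over the connected components of the graph formed by $\mathbf r$ and $E$. The same expansion holds for every subset of $\{1,\dots,k\}$. By the moment--cumulant relation, $\kappa_k(Y)$ is the sum of the connected terms.

\emph{Step 3: clusters.} A \emph{cluster} is a component of the graph on $\pi$ formed by the heavy pairs and $E$. Fix $\pi$, $\mathbf r$, a monomial and the partition into clusters, and sum over $E$. Consider a cluster containing $j$ points. The sum of $\prod_E(-\nu_{BB'})$ over those $E$ which connect it, together with the heavy pairs, is at most $j^{2j}$ in modulus. Indeed, the indicator of connectedness is
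\[
\sum_\varpi(-1)^{|\varpi|-1}(|\varpi|-1)!\,\ind(\text{no edge joins two parts of }\varpi),
\]
summed over partitions $\varpi$, and for each $\varpi$ the sum over $E$ is $0$ or $1$. Moreover the sum vanishes unless the heavy pairs and the pairs with $\nu_{BB'}=1$ connect the cluster.

Let $w$ be the product of all factors internal to the cluster, and let $\eta_*$ be the product of $\eta^{r_{BB'}}$ over its heavy pairs. A heavy pair contributes at most $\eta^{r_{BB'}}\min(1,\rho/\eta)^6$, while $\nu_{BB'}\le(\rho/\eta)^6$. By Step 1 and the monotonicity of $\rho$,
\[
|w|\le j^{2j}\eta_*\sum\prod(\rho(A,A')/\eta)^6 .
\]
The sum is over the at most $j^{2j}$ ways of building the cluster from singletons by $j-1$ mergers $(A,A')$, and the product is over these mergers.

Rotate the points of $A'$ by a uniform element of $SO(d+1)$. The mean of $\rho(A,A')^6$ is at most that of $\tr P_{V_A}P_{V_{A'}}$, hence at most $k^2/n$. If $A$ or $A'$ is a singleton, it is at most $Ck^3/N$ by \eqref{sogge}. At least $\lceil j/2\rceil$ mergers involve a singleton. Undoing the mergers one at a time, we get
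\begin{equation}\label{mass}
\int|w|\le(Ck^7\eta^{-6})^j\eta_*\,N^{-\lceil j/2\rceil}n^{1-\lfloor j/2\rfloor}\qquad(j\ge2).
\end{equation}

\emph{Step 4: networks.} No cutoff links two different clusters. So our integral is the complete contraction, along a connected loopless multigraph, of one invariant tensor per cluster. A cluster with one point is \emph{simple} and carries $\sqrt\Lambda g_q$ with $q$ admissible, of norm at most $C$. A cluster with $j\ge2$ points carries
\[
t=\Lambda^{j/2}\int w\;v_1\otimes\dots\otimes v_q ,
\]
where the $v_i$ are unit vectors. In this step we omit the factors $(Ck^7\eta^{-6})^j\eta_*$ and $C^k$. By \eqref{mass}, $\Lambda^{j/2}\int|w|\le n^{1-j/2}$. If $q\ge1$, pairing $t$ with its defining integral and using \eqref{schur} gives $\|t\|\le n^{(1-j)/2}$. We claim that the modulus of the contraction is at most
\begin{equation}\label{network}
n^{-k/20}\quad(k\ge3),\qquad\text{and also}\qquad n^{-1}\quad(k\ge4).
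\end{equation}

With one cluster we have the bound $n^{1-k/2}$. Otherwise take a maximum matching among the simple clusters, and let $u$ of them be unmatched. The norm of a contraction is at most the product of the norms. Each matched pair has norm at most $n^{-1/2}$ by Proposition \ref{contr}, so the contraction is at most
\begin{equation}\label{first}
n^{-\#\{\text{matched pairs}\}/2}\prod_{\text{clusters with }j\ge2}n^{(1-j)/2}\le n^{-(k-u)/4}.
\end{equation}
The unmatched simple clusters are pairwise nonadjacent. Write all other tensors as integrals of products of unit vectors, use $\sqrt\Lambda\le n$, and apply \eqref{schur} to the unmatched ones. This gives the second bound
\begin{equation}\label{second}
n^{2\#\{\text{matched pairs}\}-u/2}\le n^{k-3u/2}.
\end{equation}
Using \eqref{first} if $u\le4k/5$ and \eqref{second} otherwise proves the first claim.

For $k\ge4$, \eqref{first} gives $n^{-1}$ except in two situations. In the first, $u=k-2$ and the remaining cluster has two points; then \eqref{second} gives $n^{-u/2}\le n^{-1}$. In the second, all clusters are simple and no two edges are disjoint. Then the graph is a star, and its value is $\Lambda^{k/2}$ times $k-1$ admissible moments $m_q$, hence at most $\Lambda^{1-k/2}\le n^{-1}$.

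\emph{Step 5: summation.} For fixed $k$ take $\eta=1/(18k^3)$. The sum over $\mathbf r$ of $(9k^3)^{|\mathbf r|}\prod\eta_*$ is finite, so (ii) follows from \eqref{network}.

For $k=3$, the terms with three simple clusters form the sum displayed in (iii). By \eqref{mass}, those with one cluster contribute $O(N^{-2})$. Those with two clusters contribute $O(N^{-1}\Lambda^{-1})$ by \eqref{mass} and Lemma \ref{twopoint}, since at most ten edges join the clusters.

For (i) take $\eta=\ell^{-1/1000}$ and $b=4000d$. There are at most $k^{2k}$ choices of blocks and clusters, and at most $k^{2e}$ multigraphs with $e$ edges. The terms with $|\mathbf r|<bk$ contribute at most
\[
(Ck^9\eta^{-6})^k(9k^5)^{bk}n^{-k/20}.
\]
For $|\mathbf r|\ge bk$, sum instead over all $E$ which connect the graph together with $\mathbf r$. This restores the factor $1-\nu_{BB'}$ on every pair with $r_{BB'}\ge1$, and the remaining sum is at most $k^{2k}$ as in Step 3. These terms contribute at most $k^{3k}N^{k/2}\sum_{e\ge bk}(9k^5\eta)^e$. If $c_0$ is small and $\ell$ is large, both contributions are at most $\frac12\ell^{-k/30}$.
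\end{proof}

\begin{cor}\label{conc}
Let $f(\xi_1,\xi_2)\xi_3$ be admissible and $v=\sqrt\Lambda\int f(T_1(x),T_2(x))e_x\,dx$. Then for each even $p$,
\[
\big\||v|^2-\E|v|^2\big\|_p\ll\ell^{-1/15}\|f\|_{4p}^2 .
\]
\end{cor}

\begin{proof}
Conditioning on $v$ gives $\kappa_{2j}(\ip v{T_3})=(2j-1)!!\,\kappa_j(|v|^2)$. Apply Proposition \ref{cumulants}(i) for $2\le j\le p$, and express the $p$-th central moment through cumulants.
\end{proof}

\section{On the characteristic function}

In this section all moments of $M$ are finite and the logarithmic case is excluded.

\subsection{Low frequencies}

Fix $a=\frac1{28}\min(c_0,\frac1{400})$. The next argument belongs to the classical method of cumulants \cite{SS}.

\begin{lemma}\label{low}
For every $K\ge3$ we have $\E e^{itF}=\widehat\gamma_K(t)+O(\ell^{-K/50})$, uniformly in $|t|\le\ell^{7a}$.
\end{lemma}

\begin{proof}
Replace $M$ by $M\ind(|M|\le\ell^{1/200})$, subtract the components of inadmissible degree (which is at most $4$), and standardize again. This changes $F$ by $O(\ell^{-\infty})$ in every $L^p$. Let $k_0$ be the largest even integer not exceeding $\ell^{28a}$. Now $\|M\|_{2k_0}\ll\ell^{1/200}+k_0^2\ll\ell^{1/200}$, so Proposition \ref{cumulants}(i) gives $|\kappa_k(F)|\le\ell^{-k/50}$ for $3\le k\le k_0$. Therefore
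\[
h(z)=\exp\Big(\sum_{k=3}^{k_0}\kappa_k(F)z^k/k!\Big)
\]
satisfies $|h(z)|\le e$ for $|z|\le\ell^{1/50}$.

For $j\le k_0$, the $j$-th Taylor coefficients of $h$ and of $g(z)=e^{z^2/2}h(z)$ are $\E H_j(F)/j!$ and $\E F^j/j!$. By Cauchy's estimate on $|z|=\sqrt{k_0}$, the $j$-th coefficient of $g$ is at most $e^{k_0}k_0^{-j/2}$ for every $j$. Thus for $|t|\le2k_0^{1/4}$, both $\E e^{itF}$ and $g(it)$ differ from their common Taylor polynomial of degree $k_0-1$ by $O((2ek_0^{-1/4})^{k_0})=O(\ell^{-\infty})$. It remains to truncate $h$ at order $K$, using Cauchy's estimate on $|z|=\ell^{1/50}$.
\end{proof}

\subsection{Sums of local functionals}

\begin{lemma}\label{jets}
For every integer $k_1$ there are subspaces $V_x\subset\cH$, $x\in\Sd$, of bounded dimension, whose projections $P_x$ satisfy
\[
|e_y-P_xe_y|\le(\ell\,\mathrm{dist}(x,y))^{k_1},\qquad\|P_xP_y\|\ll(1+\ell\vartheta(x,y))^{-1/2}.
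\]
\end{lemma}

\begin{proof}
Let $V_x$ be spanned by the vectors $p(\partial_\xi)e_{\exp_x(\xi/\ell)}|_{\xi=0}$, where $p$ runs over a basis of the harmonic polynomials on $\R^d$ of degree less than $k_1$. Let $v\perp V_x$ be a unit vector. By the eigenvalue equation, the first nonzero homogeneous Taylor term $p$ of $v(\cdot)$ at $x$ is harmonic. Since $p(\partial)p\ne0$, its degree is at least $k_1$. On great circles $v(\cdot)$ is a trigonometric polynomial of degree at most $\ell$, bounded by $1$. Bernstein's inequality gives the first claim.

In the coordinates $\xi,\xi'$ around $x,y$, the kernel $G$ solves a uniformly elliptic equation in each variable. By interior estimates and \eqref{decay}, the inner products between the generators of $V_x$ and $V_y$ are $O((1+\ell\vartheta)^{-1/2})$. For $x=y$, by the Mehler--Heine formula, the kernel converges locally uniformly, hence with all derivatives, to $\int_{\mathbb S^{d-1}}e^{i\omega\cdot(\xi-\xi')}d\omega$. So the Gram matrix of the generators converges to that of the functions $p(i\omega)$ in $L^2(\mathbb S^{d-1})$, which is nonsingular. The second claim follows.
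\end{proof}

Put $\theta=\ell^{-a}$ and $\epsilon=a/(4d)$. Let $C_\alpha$ be the Voronoi \emph{cells} of a maximal $\ell^{-1-\epsilon}$-separated set $\{x_\alpha\}$; there are at most $\ell^{2d}$ of them. Write $P_\alpha=P_{x_\alpha}$. Two cells are \emph{distant} if $\vartheta(x_\alpha,x_{\alpha'})\ge\ell^{-1+\epsilon}$, and then $\|P_\alpha P_{\alpha'}\|\ll\ell^{-\epsilon/2}$. The cells can be split into $O(\ell^{2d\epsilon})=O(\theta^{-1/2})$ classes of pairwise distant cells.

We also group the cells into \emph{patches} $Q$, according to the nearest point of a maximal $\ell^{-1+\epsilon}$-separated set. Each patch has $O(\theta^{-1/2})$ cells. The patches can be coloured with $c_1=c_1(d)$ colours so that cells in different patches of one colour are distant.

\begin{lemma}\label{local}
Let $R_\alpha$ be real functions of $P_\alpha T$ with $\sum_\alpha\E R_\alpha^2+\E(\sum_\alpha R_\alpha)^2\le\theta^4$. Put
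\[
R'_\alpha=R_\alpha\ind(|R_\alpha|\le\theta),\qquad R'=\sum_\alpha R'_\alpha,\qquad z_Q=\exp\Big(i\sum_{\alpha\in Q}(R_\alpha-R'_\alpha)\Big)-1 .
\]
For every $A$ there is $K$ such that, uniformly in the $R_\alpha$ and with $I$ running over sets of patches,
\[
\E\Big|e^{i\sum_\alpha R_\alpha}-\sum_{j<K}\frac{(iR')^j}{j!}\sum_{|I|<K}\prod_{Q\in I}z_Q\Big|\ll\ell^{-A}.
\]
\end{lemma}

\begin{proof}
Given boundedly many pairwise distant cells, \eqref{nelson} applies with $\rho\ll\ell^{-\epsilon/2}$ to the subspace of one cell and the sum of the others. Iterating, for functions $Y_i$ of the $P_{\alpha_i}T$ we get
\begin{equation}\label{almost}
\E\prod_i|Y_i|\le\prod_i\|Y_i\|_\varrho,\qquad\varrho=1+O(\ell^{-\epsilon/2}).
\end{equation}
If $|Y|\le1$, then $\|Y\|_\varrho\le(\E|Y|)^{1/\varrho}\ll\E|Y|+\ell^{-3d}$.

We first show that $\|R'\|_p\ll\theta^{1/2}$ for every even $p$. Let $\xi_\alpha=\Pi_{>m}R'_\alpha$ and expand $\E(\sum\xi_\alpha)^p$, the sum being over one class. By \eqref{nelson}, a term in which some index occurs once is $O(\ell^{-\epsilon m/2})$. For $m$ large these terms add up to $O(\theta^p)$. By \eqref{almost} and \eqref{hyper}, a term with multiplicities $p_i\ge2$ is
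\[
\ll\prod_i\|R'_{\alpha_i}\|_{\varrho p_i}^{p_i}\ll\prod_i\theta^{p_i-2}(\E R_{\alpha_i}^2+\ell^{-3d}),
\]
and these terms also add up to $O(\theta^p)$. Summing over the classes, $\|\Pi_{>m}R'\|_p\ll\theta^{1/2}$. Next, $\|R'\|_1\le\theta^2+\theta^3$ and $|R'|\le\ell^{2d}$. So $\|R'\|_{p'}\ll\theta$ for some $p'>1$, and $\|\Pi_{\le m}R'\|_p\ll\theta$ by \eqref{hyper}.

Let $\mathsf n_c$ be the number of patches of colour $c$ with $z_Q\ne0$, and let $\mathsf n=\sum_c\mathsf n_c$. Since $\sum_\alpha\P(|R_\alpha|>\theta)\le\theta^2$, \eqref{almost} gives $\E\binom{\mathsf n_c}j\ll\theta^{2j}$ for each $j$. The difference between $\prod_Q(1+z_Q)$ and its expansion over $|I|<K$ is $O(\mathsf n^K\ind(\mathsf n\ge K))$, so its $L^2$ norm is $O(\theta^{K/c_1})$. Finally $e^{i\sum R_\alpha}=e^{iR'}\prod_Q(1+z_Q)$, so by Taylor's formula the total error is $O(\theta^{K/2}+\theta^{K/c_1})$.
\end{proof}

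\subsection{High frequencies}

We shall perturb $T$ in a random direction $w$ which changes $F$ at unit rate, although $w(x)$ is uniformly small. The rough part of $M$ then produces only a small sum of local terms. By Lemma \ref{local}, its exponential is nearly a sum of terms which involve few coordinates of $w$, and these cannot cancel the oscillation.

\begin{prop}\label{high}
Fix $B\ge1$ and let $F^*=U_{\ell^{-B}}F$. Then
\[
\sup_{|t|\ge\ell^{7a}}|\E e^{itF^*}|+\P(|DF^*|\le\ell^{-1})=O(\ell^{-\infty}).
\]
\end{prop}

\begin{proof}
An event is \emph{typical} if its probability is $1-O(\ell^{-\infty})$. We write $Y\prec y$ if $|Y|\le\ell^\varepsilon y$ is typical for every $\varepsilon>0$. This holds if $\|Y\|_p\ll y$ for all $p$.

\emph{Step 1: the perturbation.} Let $\tau=\ell^{-a}$, fix an integer $k\ge d/a$, and set
\[
M^*=U_{\ell^{-B}}M,\qquad M^\flat=(1-U_\tau)^kM^*,\qquad M^\sharp=M^*-M^\flat .
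\]
Then $F^*=S_\ell(M^*)/\sigma$, and $\|(M^\sharp)^{(j)}\|_p\ll\tau^{-j/2}$ by \eqref{mehler}. Let $q_0$ be the least $q$ with $J_q\ne0$ and let $X=\Pi_{q_0}F$, so that $\Var X\asymp1$. Write $T=(T_1+T_2)/\sqrt2$. With $\zeta$ an independent standard Gaussian variable, put
\[
u=DX(T_1),\qquad b=\frac1\sigma\int(M^\sharp)'(T(x))e_x\,dx,\qquad w=\zeta u+rT_3,\qquad r=\ell^an^{-1/2}.
\]
We have $\E|u|^2+\E|b|^2\ll1$ and $\E\ip bu\sim q_02^{(1-q_0)/2}\Var X$. By Corollary \ref{conc}, applied to $b\pm u$, typically
\begin{equation}\label{signal}
|u|+|b|\le C,\qquad\ip bu\ge c>0 .
\end{equation}
By \eqref{schur} and \eqref{hyper}, $\ip uv\prec n^{-1/2}$ uniformly over deterministic unit vectors $v$. Also $|w|\prec\ell^a$. Since $x\mapsto e_x$ is $\ell$-Lipschitz, a union bound over a net gives $\sup_x|w(x)|\prec r$.

\emph{Step 2: the remainder.} Let $\lambda=\log\ell$ and $0<s\le\ell^{-6a}$. Then
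\[
\frac\lambda s\big(F^*(T+sw)-F^*(T)\big)=\lambda\ip bw+R,\qquad R=\sum_\alpha R_\alpha,
\]
\[
R_\alpha=\frac\lambda\sigma\int_0^1\!\!\int_{C_\alpha}w(x)\big[(M^*)'(T(x)+\xi sw(x))-(M^\sharp)'(T(x))\big]\,dx\,d\xi .
\]
Let $\E_2$ denote integration in $T_2$ alone. We claim that, uniformly in $s$,
\begin{equation}\label{small}
\sum_\alpha\E_2R_\alpha^2+\E_2R^2\prec\ell^{-5a}.
\end{equation}
We work on the typical event $s|w|\le\frac12$, which does not involve $T_2$, and split $R_\alpha=R_\alpha^\sharp+R_\alpha^\flat$ according to $M^*=M^\sharp+M^\flat$. The mean value theorem, \eqref{sup} and $\sigma^{-1}\ll n$ give
\[
\Big(\E_2\Big(\sum_\alpha|R_\alpha^\sharp|\Big)^2\Big)^{1/2}\prec nsr^2\tau^{-3/2}\le\ell^{-5a/2}.
\]
For the other part let $e^{-t_0}=2^{-1/2}$ and $\mu_q=(U_{t_0}M^\flat)^{(q)}/\sqrt{q!}$. Then
\[
(M^\flat)'\Big(\frac{y+z}{\sqrt2}\Big)=\sum_{q\ge1}\sqrt{2q}\,\mu_q(y)\frac{H_{q-1}(z)}{\sqrt{(q-1)!}},\qquad\sum_{q\ge0}\mu_q^2=U_{t_0}\big((M^\flat)^2\big).
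\]
Use this with $z=T_2(x)$ and $y=T_1(x)+\sqrt2\,\xi sw(x)$. By \eqref{decay}, $q\|\cG_{q-1}\|\ll N^{-1}$ uniformly in $q\ge6$, and always $\|\cG_{q-1}\|\le1$. Hence the left side of \eqref{small}, formed with the $R_\alpha^\flat$, is
\[
\ll\lambda^2\sup_xw(x)^2\int_0^1\!\!\int\Big(\sum_q\mu_q(y)^2+N\sum_{q\le5}\mu_q(y)^2\Big)dx\,d\xi .
\]
By \eqref{mehler}, $\|\mu_q\|_p\ll\tau^k\le\ell^{-d}$ for $q\le6$, while $U_{t_0}((M^\flat)^2)$ and its derivative are bounded in every $L^p$. By \eqref{sup} the last display is $\prec r^2\le\ell^{-5a}$. This proves \eqref{small}.

\emph{Step 3: localization.} Fix $A\ge1$. Define $\bar R_\alpha$ as $R_\alpha$, with $T_2,w$ replaced by $P_\alpha T_2,P_\alpha w$. For $x\in C_\alpha$ we have $|e_x-P_\alpha e_x|\le\ell^{-\epsilon k_1}$. Interpolate linearly between the two definitions. The arguments of $(M^*)'$ and $(M^\sharp)'$ are then centred Gaussian variables with variance in $[\frac12,1]$, shifted by at most $1$. So \eqref{mehler}, \eqref{sup} and H\"older's inequality give
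\[
\sum_\alpha\big(\E_2(R_\alpha-\bar R_\alpha)^2\big)^{1/2}\prec\ell^{C(B,d)-\epsilon k_1}\le\ell^{-A-1}
\]
for $k_1$ large. Thus, for typical $(T_1,\zeta,T_3)$, Lemma \ref{local} applies to the $\bar R_\alpha$ as functions of $T_2$. Expanding the powers of $R'$ there, we obtain
\[
\E\Big|e^{iR}-\sum_\iota Y_\iota\Big|\ll\ell^{-A}.
\]
The sum has $\ell^{O(1)}$ terms, each bounded by a constant, so the atypical event is indeed negligible. Each $Y_\iota$ is a function of $T_1$, $T_2$ and $P_Vw$, for a deterministic subspace $V=V_\iota$ of dimension $O(\ell^{a/2})$.

\emph{Step 4: oscillation.} Let $\E_w$ denote integration in $\zeta,T_3$. Under $\E_w$ the vector $w$ is Gaussian, and the conditional variance of $\ip bw$ given $P_Vw$ is
\[
\min_{v\in V}\big(\ip{b-v}u^2+r^2|b-v|^2\big).
\]
This is typically bounded below by a positive constant. Indeed, $|P_Vu|\prec\ell^{-3a/4}r$ by Step 1. If $|b-v|\le1/r$, then $|v|\le2/r$, so $\ip vu=o(1)$, and \eqref{signal} applies. Hence typically $|\E_w[e^{i\lambda\ip bw}Y_\iota]|\ll e^{-c\lambda^2}=O(\ell^{-\infty})$. As $A$ is arbitrary,
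\begin{equation}\label{key}
\sup_{0<s\le\ell^{-6a}}\E\big|\E_we^{i\lambda(F^*(T+sw)-F^*(T))/s}\big|=O(\ell^{-\infty}).
\end{equation}

\emph{Step 5: conclusion.} Given $t\ge\ell^{7a}$, take $s=\lambda/t$ and condition on $T_1$ with $|u|\le C$. Then $T$ has covariance $\frac12I$, and the covariance $\Sigma$ of $sw$ has trace $o(1)$. So $T$ has the law of $T^0+sw$, where $T^0$ is independent of $w$ and Gaussian with covariance $\frac12I-\Sigma$. The density of $T^0$ is at most $\det(I-2\Sigma)^{-1/2}\le2$ times that of $T$. Therefore
\[
|\E e^{itF^*}|\le2\,\E|\E_we^{itF^*(T+sw)}|+\P(|u|>C),
\]
and \eqref{key} gives the first claim. Letting $s\to0$ in \eqref{key} gives
\[
\E\exp\Big(-\frac{\lambda^2}2\big(\ip{DF^*}u^2+r^2|DF^*|^2\big)\Big)=O(\ell^{-\infty}),
\]
which implies the second.
\end{proof}

\section{The quantitative Central Limit Theorems}

\subsection{The Edgeworth expansion}

\begin{proof}[Proof of Theorem \ref{edgeworth}]
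Let $\mu$ be the law of $F$. By \eqref{sobolev}, $|\E e^{itF}-\E e^{itF^*}|\ll|t|\ell^{-B/2}$, where $B$ is arbitrary. The coefficients of $\gamma_K$ are bounded by Proposition \ref{cumulants}. So Lemma \ref{low} and Proposition \ref{high} give, for all $A'$ and $K$,
\begin{equation}\label{fourier}
\sup_{|t|\le\ell^{A'}}|\widehat\mu(t)-\widehat\gamma_K(t)|\ll\ell^{-K/50}.
\end{equation}
The difference is also $O(t^2)$. Esseen's smoothing inequality
\[
d_K(F,\gamma_K)\ll\ell^{-A}+\int_{|t|\le\ell^A}|\widehat\mu-\widehat\gamma_K|\,\frac{dt}{|t|}
\]
now gives the first assertion for $d_K$. It follows for $d_W$, since bounded second moments imply $d_W\ll d_K^{1/2}$.

For Total Variation we regularize by integration by parts, in the spirit of \cite{BCP}. Let $\varphi_\varepsilon$ be the density of $\varepsilon Z$, and let $g$ be continuous with $|g|\le1$. Then $g-g*\varphi_\varepsilon=\psi'$ with $|\psi|\le\varepsilon$. Put $v=DF^*/\max(|DF^*|^2,\ell^{-2})$. We have $|v|\le\ell$ and $\|\delta v\|_2\ll\ell+\ell^2\|D^2F^*\|_2\ll\ell^{B+2}$. Since $\E[\psi'(F)\ip{DF}v]=\E[\psi(F)\delta v]$,
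\begin{align*}
|\E\psi'(F)|&\le\varepsilon\|\delta v\|_2+2\P(|DF^*|\le\ell^{-1})+2\ell\|D(F-F^*)\|_2\\
&\ll\varepsilon\ell^{B+2}+\ell^{1-B\beta/2}
\end{align*}
by \eqref{sobolev} and Proposition \ref{high}. For $B$ large and $\varepsilon=\ell^{-A-B-2}$, this shows that $\mu-\mu*\varphi_\varepsilon$ has total variation $O(\ell^{-A})$. The same is clearly true of $\gamma_K-\gamma_K*\varphi_\varepsilon$. By \eqref{fourier}, the density of $(\mu-\gamma_K)*\varphi_\varepsilon$ is $O(\varepsilon^{-1}\ell^{-K/50})$. Its total variation outside $[-\ell^A,\ell^A]$ is $O(\ell^{-2A})$. Taking $K$ large proves the first assertion.

For the second, note that $\dD$ defines a norm on the finite-dimensional span of $H_3\varphi,\dots,H_K\varphi$. Moreover $\E H_j(F)$ equals $\kappa_j(F)$ plus a combination of products of at least two cumulants of order at least $3$, and all these cumulants tend to zero. Hence $\dD(Z,\gamma_K)\asymp\max_{3\le k\le K}|\kappa_k(F)|$.
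\end{proof}

\subsection{The logarithmic case}

Here we iterate Stein's equation, following the idea of \cite{NPopt}. The norm of $H_3\varphi/6$ just considered is $c_{\mathcal D}$, as one checks from $(H_2\varphi)'=-H_3\varphi$.

\begin{prop}\label{log}
Under the assumptions of Theorem \ref{rates}, in the logarithmic case, let $X=\Pi_4F$ and $\omega=(\log\ell)^{-1/2}$. Then $|\E X^3|\asymp\omega^3$ and $\dD(F,Z)=c_{\mathcal D}|\E X^3|+O(\omega^4)$.
\end{prop}

\begin{proof}
We have $\sigma^{-1}\asymp\ell\omega$, and $X$ has kernel $f=J_4g_4/(24\sigma)$. As an operator on $\cH^{\otimes2}$, $g_4$ has the same nonzero eigenvalues as $\cG_2$. So \eqref{lambda2} gives $|\tr f^j|\asymp\omega^j$ for $j\ge3$, and in particular $|\E X^3|\asymp\omega^3$.

A contraction of $j\ge2$ copies of $f$ along a connected loopless graph, other than $\ip ff$, has norm $O(\omega^j)$. Indeed, if two copies are joined by one or three edges, the norm is $O(n^{-1/2})$ by \eqref{exact} and \eqref{trace}. Otherwise the graph is a path or a cycle of double edges, and the norm is $(\tr f^{2j})^{1/2}$ or $|\tr f^j|$. Define
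\[
X_1=X,\qquad Y_{j+1}=\tfrac14\ip{DX_j}{DX},\qquad X_{j+1}=Y_{j+1}-\E Y_{j+1}.
\]
By the product formula and \eqref{hyper}, $\|X_2\|_p\ll\omega^2$, $\|X_3\|_p\ll\omega^3$ and $\|Y_4\|_p\ll\omega^4$. Also $\E Y_3=\E[X_2X]=\frac12\E X^3$.

Let $W=F-X$ and $\tau=\ell^{-c_2}$, with $c_2>0$ small. Put $\tilde W=W$ if (R) holds, and $\tilde W=U_\tau W$ otherwise. Let $\tilde F=X+\tilde W$ and $u=-DL^{-1}\tilde F$. We claim that for some $c>0$, in $L^{4/3}$,
\begin{equation}\label{gamma}
\Gamma_{\tilde F}=1+X_2+O(\ell^{-c}),\qquad\ip{DX_j}u=Y_{j+1}+O(\ell^{-c})\quad(j=2,3).
\end{equation}
For admissible $q$ and $r\ge1$ we have $\sigma^{-1}\|f\otimes_rg_q\|\ll n^{-1/4}$. This follows from \eqref{trace}, directly if $r=\min(4,q)$, and by Cauchy--Schwarz and Proposition \ref{contr} otherwise. Since $X_j$ has bounded degree for $j\le3$, the product formula gives $\|\ip{DX_j}{D\Pi_qW}\|_2\ll q^Cn^{-1/4}$. So $\ip{DX_j}{DU_\tau W}$ and $\ip{DX_j}{DL^{-1}U_\tau W}$ are $O(\tau^{-C-1}n^{-1/4})$ in $L^2$.

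Next, by \eqref{mehler} and $-L^{-1}=\int_0^\infty U_t\,dt$, the vector $u'=-DL^{-1}\tilde W$ has the form considered in Corollary \ref{conc}, with a function bounded in every $L^p$. Hence $\|u'\|_4\ll1$, and by polarization $\ip{DU_\tau W}{u'}$ is within $O(\tau^{-1}\ell^{-1/15})$ of its mean in $L^2$. Under (R), replacing $U_\tau W$ by $W$ in these inner products costs $O(\tau^{\beta/2})$ in $L^{4/3}$, by \eqref{sobolev}. Since $\E\Gamma_{\tilde F}=\E\tilde F^2=1+O(\tau^{1/2})$, \eqref{gamma} follows.

For bounded continuous $g$ and $j=2,3$, Stein's equation and integration by parts give
\begin{equation}\label{iterate}
\E[g(\tilde F)X_j]=\E[(\cS g)'(\tilde F)(1-\Gamma_{\tilde F})X_j]-\E[\cS g(\tilde F)\ip{DX_j}u].
\end{equation}
For $j=3$ this is $O(\omega^4\sup|g|)$ by \eqref{gamma}. Let $h$ be as in \eqref{stein} and take $g=(\cS h)'$. Using \eqref{stein}, then \eqref{iterate} for $j=2$, and then the case $j=3$ for $\cS g$, we find
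\[
\E h(\tilde F)-\E h(Z)=-\E[g(\tilde F)X_2]+O(\ell^{-c})=\tfrac12\E X^3\;\E\cS g(\tilde F)+O(\omega^4).
\]
By \eqref{stein} again, $\E\cS g(\tilde F)=\E\cS g(Z)+O(\omega^2)$. Gaussian integration by parts gives $\E\cS g(Z)=\frac13\E[H_3(Z)h(Z)]$. Thus the law of $\tilde F$ is within $O(\omega^4)$ of the measure with density $(1+\frac16\E X^3H_3)\varphi$, in all three distances. Without (R), passing from $\tilde F$ to $F$ costs $O(\tau^{1/4})$ in $d_W$ and $d_K$, by \eqref{sobolev} and the boundedness of this density.
\end{proof}

\subsection{The rates}

\begin{proof}[Proof of Theorem \ref{rates}]
The logarithmic case is Proposition \ref{log}. In the other cases we first evaluate $\kappa_3(F)$ by Proposition \ref{cumulants}(iii).

Suppose $J_2\ne0$. By \eqref{exact}, $\tr\cG_r\cG_s\cG_t=n^{-2}$ for $(1,1,1)$ and for the three permutations of $(0,2,2)$. All other terms are $O(n^{-2}\ell^{-1}\log\ell)$. This follows from \eqref{moments}, together with \eqref{exact} or, if $r,s,t\ge2$, with the bound $\|\cG_r\|m_{s+t}\le m_{s+t}/n$. Therefore
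\[
n^2\kappa_3(S_\ell(M))=J_2^3+\tfrac34J_2^2J_4+O\Big(\frac{\log\ell}\ell\Big),\qquad n\sigma^2=\tfrac12J_2^2+O\Big(\frac{\log\ell}\ell\Big),
\]
and $\kappa_3(F)=(4J_2+3J_4)/(|J_2|\sqrt{2n})+O(\ell^{-d/2})$.

Suppose $J_2=0$. By Proposition \ref{triangle}, $|\kappa_3(F)|\asymp\ell^{-3/2}\log\ell$ if $d=3$ and $J_4\ne0$, and $\kappa_3(F)\ll\ell^{-d/2}$ otherwise. If $M$ is odd, then $\kappa_3(F)=0$ by symmetry.

In every case $\kappa_3(F)^2\ll1/n$, so Proposition \ref{cumulants}(ii) gives $\E H_j(F)\ll1/n$ for $j\ge4$. Theorem \ref{edgeworth} now yields
\[
\dD(F,Z)=c_{\mathcal D}|\kappa_3(F)|+O(1/n),
\]
and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hermite}]
Polynomials satisfy (R). In view of Theorem \ref{rates}, only the lower bounds in the second and last lines remain. By Theorem \ref{edgeworth} it suffices to bound one cumulant from below. The fourth cumulant of a multiple integral dominates the squared norm of its first contraction \cite[Lemma 5.2.4]{NP}. So \eqref{exact} gives
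\[
\kappa_4(F)\gg\|g_q\otimes_1g_q\|^2/m_q^2=1/n .
\]
For $q=2r$, Cauchy--Schwarz gives $\tr\cG_r^3\ge(\tr\cG_r^2)^2/\tr\cG_r=m_q^2$. Hence $\kappa_3(F)\asymp m_q^{-3/2}\tr\cG_r^3\ge m_q^{1/2}\gg\ell^{-d/2}$.
\end{proof}

\section{Square integrable functionals and excursion sets}

\begin{proof}[Proof of Theorem \ref{L2}]
Let $X=\Pi_{\le4}F$ if $d=2$ and $X=\Pi_2F$ if $d\ge3$, and put $W=F-X$. By \eqref{moments} and \eqref{decay}, $\|DW\|_2^2\ll n/N=1/\ell$. By the product formula and Proposition \ref{contr}, $\Var\Gamma_X\ll1/n$. Since $\E\Gamma_F=1$, \eqref{stein} gives
\[
\dD(F,Z)\ll n^{-1/2}+\ell^{-1}+\E|\ip{DX}{DL^{-1}W}|+\E|\ip{DW}{DL^{-1}X}| .
\]
For $d=2$ we conclude by Cauchy--Schwarz.

For $d\ge3$, \eqref{decay} gives $\|D\Pi_{>\ell^2}W\|_2\ll\ell^{-1}$, so only $W_0=\Pi_{\le\ell^2}W$ needs attention. We have $DX=J_2T/(\sigma n)$, with $\sigma n\asymp\sqrt n$, and
\[
\ip{DS_\ell(H_q)}T=qS_\ell(H_q)+q(q-1)S_\ell(H_{q-2}).
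\]
Therefore
\[
\|\ip{DW_0}T\|_2^2\ll n\sum_{3\le q\le\ell^2}\frac{J_q^2}{q!}q^2(m_q+m_{q-2})\ll1+\frac1\ell\sum_{q\le\ell^2}\frac{J_q^2}{q!}q^{1/2}\ll1 .
\]
The same holds for $L^{-1}W_0$. So both cross terms are $O(n^{-1/2}+\ell^{-1})=O(\ell^{-1})$.

For the lower bound take $M(t)=t^{-1}e^{t^2/4}\ind(t>1)$, which has $\|M\|_2<\infty$ and $J_2>0$. Let $\lambda=\log\ell$, $M_2=M\ind_{(\lambda,\infty)}$, $M_1=M-M_2$, and $F_1=(S_\ell(M_1)-\E S_\ell(M_1))/\sigma$. As $\|M_2\|_1=O(\ell^{-\infty})$ and $M_1,M_2\ge0$,
\[
\|F-F_1\|_1=O(\ell^{-\infty}),\qquad1-\E F_1^2\ge\sigma^{-2}\E[S_\ell(M_2)^2]-O(\ell^{-\infty}).
\]
If $\mathrm{dist}(x,y)\le1/(\ell\lambda)$, then $G(x,y)\ge1-\lambda^{-2}$ by Bernstein's inequality. Given $T(x)=t\in[\lambda+1,\lambda+2]$, with probability at least $\frac12$ we then have $T(y)\ge t-2/\lambda$, and so $M_2(T(y))\gg M(t)$. Hence $\E[M_2(T(x))M_2(T(y))]\gg\lambda^{-2}$ for such pairs, and
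\[
1-\E F_1^2\gg n(\ell\lambda)^{-d}\lambda^{-2}\asymp\ell^{-1}\lambda^{-d-2}.
\]
For $\psi(t)=\min(t^2,\lambda^2)$ it follows that $\E\psi(Z)-\E\psi(F)\gg\ell^{-1}\lambda^{-d-2}$. The left side is at most $2\lambda^2\dD(F,Z)$ for each of the three distances.
\end{proof}

\begin{proof}[Proof of Corollary \ref{excursion}]
Here $J_q=H_{q-1}(z)\varphi(z)$ for $q\ge1$. The classical bound $H_q(z)^2\ll q!\,q^{-1/2}$ for fixed $z$ gives $J_q^2/q!\ll q^{-3/2}$, so (R) holds. For $z\ne0$ we have $(4J_2+3J_4)/J_2=3z^2-5$, and Theorem \ref{rates}(a) applies. For $z=0$ the function $M-\frac12$ is odd, and Theorem \ref{rates}(c) applies.
\end{proof}

\end{document}
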